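\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[parfill]{parskip}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\mad}{mad}
\newcommand{\ru}[1]{\textbf{R#1}}

\title{$2$-distance $(\Delta+1)$-coloring of sparse graphs: a short proof using tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $2$-distance coloring, vertices at distance one or two receive different colors. La and Montassier showed that $\Delta+1$ colors suffice for every graph with maximum degree $\Delta\geq 7$ and maximum average degree less than $\frac{18}{7}$, and hence for every planar graph with $\Delta\geq 7$ and girth at least $9$. We give a short self-contained proof, which treats all $\Delta\geq 7$ at once and allows the maximum average degree to equal $\frac{18}{7}$. Their potential function is replaced by one fixed placement of tokens on the vertices.
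\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{$2$-distance coloring} of a graph $G$ gives different colors to any two vertices at distance one or two, and $\chi^2(G)$ is the least number of colors in such a coloring. The notion is due to Kramer and Kramer~\cite{kramer}. The vertices of a closed neighborhood need distinct colors, so $\chi^2(G)\geq\Delta+1$, where $\Delta=\Delta(G)$ is the maximum degree. In general $\chi^2(G)$ can be quadratic in $\Delta$, but it is much smaller when $G$ is sparse.

For planar graphs, Wegner~\cite{wegner} conjectured the upper bounds $7$ for $\Delta\leq 3$, $\Delta+5$ for $4\leq\Delta\leq 7$, and $\lfloor 3\Delta/2\rfloor+1$ for $\Delta\geq 8$. The first is a theorem~\cite{thomassen,hartke}, and a recent preprint~\cite{luwang} announces the last for large $\Delta$. Cranston~\cite{cranston} surveys the area. To reach $\Delta+1$ one assumes more, usually large girth or small \emph{maximum average degree} $\mad(G)$, which is the maximum of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. Euler's formula connects the two assumptions.

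\begin{proposition}[Folklore]
A planar graph of girth at least $g$ has maximum average degree less than $\frac{2g}{g-2}$.
\end{proposition}

For planar graphs, the equality $\chi^2=\Delta+1$ is known to hold for girth at least $7$ and $\Delta\geq 16$~\cite{ivanova}, for girth at least $8$ and $\Delta\geq 9$~\cite{lmpv}, and for girth at least $10$ and $\Delta\geq 6$~\cite{ivanova}. Girth $9$ corresponds to $\mad<\frac{18}{7}$. Under this hypothesis, Bonamy, L\'ev\^eque and Pinlou~\cite{blp} proved the equality for $\Delta\geq 8$. La and Montassier~\cite{lm} (see also~\cite{la}) then settled the case $\Delta=7$, even for $\mad\leq\frac{18}{7}$, and so obtained the following.

\begin{theorem}[La and Montassier~\cite{lm}]\label{thm:lm}
Every graph $G$ with $\mad(G)<\frac{18}{7}$ and $\Delta(G)\geq 7$ satisfies $\chi^2(G)=\Delta(G)+1$.
\end{theorem}

\begin{corollary}
Every planar graph $G$ with girth at least $9$ and $\Delta(G)\geq 7$ satisfies $\chi^2(G)=\Delta(G)+1$.
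\end{corollary}

The proof in~\cite{lm} combines discharging with the potential method. Before coloring a smaller graph by induction, it adds paths or edges that rule out the colorings that would not extend. To check that these additions preserve the bound on $\mad$, it estimates the potential $9|A|-7|E(G[A])|$ of many vertex sets $A$, through a long case analysis with submodular inequalities.

We use a certificate of sparseness instead. Each edge divides $7$ tokens between its ends, and no vertex may hold more than $9$. An edge can then be moved whenever one number of tokens is at most another, and the edges to move are found by the pigeonhole principle. We prove the following statement, which contains Theorem~\ref{thm:lm} (take $k=\Delta(G)$). The only outside result used is Hall's theorem.

\begin{theorem}\label{thm:main}
Let $k\geq 7$. Every graph $G$ with $\Delta(G)\leq k$ and $\mad(G)\leq\frac{18}{7}$ satisfies $\chi^2(G)\leq k+1$.
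\end{theorem}

Much of the plan comes from~\cite{lm}: the auxiliary paths and edges, the use of Hall's theorem on a closed neighborhood, the idea that one end of a long path pays for its middle vertex, and the amounts in the discharging rules. Our Lemma~\ref{lem:light} is a variant of their counting lemma. The certificate is an instance of Hakimi's orientation theorem~\cite{hakimi}. What is new is its use in place of the potential. With it, the auxiliary graphs all arise from one operation (Lemma~\ref{lem:splice}), the main reductions merge into one (Lemma~\ref{lem:tail}), and~\cite{blp} is no longer needed for $\Delta\geq 8$. As in~\cite{lm}, the argument copies colors between vertices, so it does not apply to list coloring.

Section~\ref{sec:tokens} introduces the tokens, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Elementary operations with tokens}\label{sec:tokens}

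A \emph{placement} in a graph $G$ assigns a nonnegative integer $\omega(a,b)$ to each ordered pair of adjacent vertices, so that
\[
\omega(a,b)+\omega(b,a)=7\ \text{ for every edge } ab,
\qquad
\sum_{b\in N(a)}\omega(a,b)\leq 9\ \text{ for every vertex } a.
\]
We say that $a$ \emph{holds} $\omega(a,b)$ of the seven tokens of the edge $ab$.

\begin{lemma}[cf.\ Hakimi~\cite{hakimi}]\label{lem:hakimi}
A graph $G$ has a placement if and only if $\mad(G)\leq\frac{18}{7}$.
\end{lemma}

\begin{proof}
Give each vertex nine slots. A placement amounts to matching every token to its own slot at an end of its edge. By Hall's theorem, such a matching exists if and only if every set $F$ of edges covers at least $\frac79|F|$ vertices. This says that $\mad(G)\leq\frac{18}{7}$.
\end{proof}

\begin{observation}\label{obs:path}
The two ends of a path with $j$ internal vertices together hold at least $7(j+1)-9j=7-2j$ tokens of its edges.
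\end{observation}

\begin{observation}\label{obs:move}
Let $ux$ and $vt$ be disjoint edges such that $vx$ is not an edge and $\omega(u,x)\leq\omega(v,t)$. Then $G-ux-vt+vx$ has a placement that agrees with $\omega$ on all the old edges.
\end{observation}

Indeed, give $\omega(u,x)$ tokens of the new edge to $v$ and the other $\omega(x,u)$ to $x$. No vertex holds more than before.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $k\geq 7$, and let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum.

\paragraph{Notation and conventions.}
A \emph{coloring}, full or partial, is always a $2$-distance coloring with $k+1$ colors. A vertex \emph{sees} the vertices at distance one or two from it in $G$. We write $d(v)$ for the degree of $v$ and $N[v]$ for its closed neighborhood. A \emph{$d$-vertex}, \emph{$d^+$-vertex} or \emph{$d^-$-vertex} has degree exactly, at least or at most $d$. For $j\geq 1$, a \emph{$j$-path} is a path with $j$ internal vertices, all of degree $2$, whose ends are distinct $3^+$-vertices. A \emph{$(2,2,0)$-vertex} is a $3$-vertex that is an end of two $2$-paths and has a $3^+$-neighbor.

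List vertices of $G$ one at a time, for as long as possible, so that each vertex sees at most $k$ unlisted vertices when it is listed. Call the listed vertices \emph{light} and the others \emph{heavy}. Two facts will be used throughout.
\begin{itemize}
\item Every heavy vertex sees at least $k+1$ heavy vertices.
\item No partial coloring of $G$ colors all the heavy vertices. Otherwise we could erase the colors of the light vertices and color them greedily in reverse order.
\end{itemize}

\subsection{Structure of $G$}

By minimality $G$ is connected. It has no $1^-$-vertex $v$, since $v$ would see at most $k$ vertices and a coloring of $G-v$ would extend to $G$.

\begin{lemma}\label{lem:light}
No two light vertices are adjacent.
\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ are light and adjacent, and color $G-xy$. A path of length at most two that uses $xy$ has $x$ or $y$ as an end. So the colors of the heavy vertices form a partial coloring of $G$, a contradiction.
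\end{proof}

Let $x$ and $y$ be adjacent $2$-vertices, and let $u$ and $w$ be their respective other neighbors. If $d(w)\leq 5$, we call $x$ a \emph{thin} neighbor of $u$.

\begin{lemma}\label{lem:thin}
If $x$ is a thin neighbor of $u$, with $y$ and $w$ as above, then $y$ is light, $d(u)=k$, $w\notin N[u]$, and some vertex at distance exactly two from $u$ is heavy. In particular, not all neighbors of $u$ are thin.
\end{lemma}

\begin{proof}
The vertex $y$ sees at most $d(w)+2\leq k$ vertices, so $y$ is light and $x$ is heavy. Apart from $y$, the vertex $x$ sees only $(N[u]\setminus\{x\})\cup\{w\}$. This set must therefore consist of $k+1$ heavy vertices. Hence $d(u)=k$, $w\notin N[u]$, and $u$ is heavy. Having only $k$ neighbors, $u$ sees a heavy vertex at distance two. Such a vertex cannot be reached through a thin neighbor, by the first assertion.
\end{proof}

No triangle contains two $2$-vertices, as both would be light. Together with Lemma~\ref{lem:thin}, this shows that every $2$-vertex lies on a $1$-path, a $2$-path or a $3$-path, and that both ends of a $3$-path are $k$-vertices. Call a $2$-path \emph{weak} if it has a $5^-$-vertex as an end, and \emph{strong} otherwise. On a weak $2$-path, the neighbor of the $5^-$-end is light and the other end is a $k$-vertex. The thin neighbors of a $k$-vertex are its neighbors on $3$-paths and on weak $2$-paths.

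\begin{lemma}\label{lem:onepath}
If $uxz$ is a $1$-path and $z$ is a light $3$-vertex, then $d(u)\geq 6$.
\end{lemma}

\begin{proof}
The vertex $x$ is heavy, and it sees at most $d(u)+2$ vertices other than $z$. So $d(u)+2\geq k+1$.
\end{proof}

\begin{definition}
A neighbor $x$ of a $k$-vertex $u$ is \emph{flexible} if it has one of the following types, and \emph{rigid} otherwise:
\begin{enumerate}[\upshape(a)]
\item $x$ is thin;
\item $x$ lies on a strong $2$-path starting with $ux$;
\item $x$ is the internal vertex of a $1$-path from $u$ to a light $3$-vertex;
\item $x$ is a $(2,2,0)$-vertex.
\end{enumerate}
\end{definition}

Inspecting the four types gives the following.

\begin{observation}\label{obs:flex}
Let $x$ be a flexible neighbor of $u$. Then $x$ and its neighbors other than $u$ are $3^-$-vertices, and these neighbors are light unless $x$ has type \textup{(b)}. In $G-u$, at most two heavy vertices are at distance one or two from $x$, and at most one if $x$ is thin.
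\end{observation}

We now fix a placement $\omega$ in $G$. By Observation~\ref{obs:path}, each $3$-path $up_1p_2p_3v$ has an end, say $v$, that holds one of its tokens. Split the tokens of its four edges, in this order, as $(0,7)$, $(2,5)$, $(4,3)$, $(6,1)$. The result is still a placement, so we may assume that
\[
\omega(u,p_1)=0\qquad\text{and}\qquad\omega(v,p_3)=1.
\]
We call $u$ the \emph{tail} and $v$ the \emph{head} of the $3$-path.

\begin{definition}
A \emph{splice} at a $k$-vertex $u$ is a pair $(P,x)$, where $P=u\cdots tv$ is a $3$-path or a strong $2$-path, $x$ is a flexible neighbor of $u$ not on $P$, and $\omega(u,x)\leq\omega(v,t)$. The \emph{cut edges} of the splice are $ux$ and the first edge of $P$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,
  two/.style={circle,draw,fill,inner sep=1.6pt},
  any/.style={circle,draw,inner sep=2pt}]
\node[any,label=below:$v$] (v) at (0,0) {};
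\node[two,label=below:$t$] (t) at (1,0) {};
\node[two] (m) at (2,0) {};
\node[two] (p) at (3,0) {};
\node[any,label=below:$u$] (u) at (4,0) {};
\node[any,label=below:$x$] (x) at (5,0) {};
\draw (v)--(t)--(m)--(p);
\draw[dashed] (p)--(u)--(x);
\draw (x)--(5.6,0);
\node at (6.8,0) {$\longrightarrow$};
\node[any,label=below:$v$] (v2) at (8,0) {};
\node[any,label=below:$u$] (u2) at (10,0) {};
\node[any,label=below:$x$] (x2) at (11,0) {};
\draw (v2) to[bend left=35] (x2);
\draw (x2)--(11.6,0);
\end{tikzpicture}
\caption{A splice, with its cut edges dashed. In the smaller graph, $x$ takes the place of $t$.}
\label{fig:splice}
\end{figure}

\begin{lemma}\label{lem:splice}
Consider one splice, or two splices with no common cut edge, at a vertex $u$. Denote them by $(P_i,x_i)$ with $P_i=u\cdots t_iv_i$, and let $G'$ be $G$ without their cut edges. Then $G'$ has a coloring $\phi$ with $\phi(x_i)=\phi(t_i)$ for each $i$.
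\end{lemma}

\begin{proof}
Form $H$ from $G'$ by deleting the internal vertices of each $P_i$ and adding the edges $v_ix_i$ (Figure~\ref{fig:splice}). Since $v_i$ is a $6^+$-vertex other than $u$, Observation~\ref{obs:flex} gives $v_i\notin N[x_i]$, so $H$ is simple. The edge $v_ix_i$ replaces $v_it_i$ at $v_i$ and $ux_i$ at $x_i$, so $\Delta(H)\leq k$. Applying Observation~\ref{obs:move} once for each splice shows that $H$ has a placement, so $\mad(H)\leq\frac{18}{7}$. By minimality, $H$ has a coloring.

In $G'$, the path $P_i-u$ is pendant at $v_i$. Give each $t_i$ the color of $x_i$. The closed neighborhood of $v_i$ in $G'$ now carries the same distinct colors as it did in $H$, so this is a partial coloring of $G'$. Color the remaining one or two vertices of each pendant path greedily.
\end{proof}

\begin{lemma}\label{lem:unique}
A tail is an end of only one $3$-path.
\end{lemma}

\begin{proof}
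Let $u$ be the tail of $P=up_1p_2p_3v$, and suppose that $uq_1q_2q_3w$ is another $3$-path. As $\omega(u,q_1)\leq 1=\omega(v,p_3)$, the pair $(P,q_1)$ is a splice. Lemma~\ref{lem:splice} gives a coloring $\phi$ of $G-up_1-uq_1$ with $\phi(p_3)=\phi(q_1)\neq\phi(q_3)$. Erasing the colors of $p_1,p_2,q_1,q_2$ leaves a partial coloring of $G$, in which two colors are missing from $N[u]$. Since $\phi(p_3)\neq\phi(q_3)$, we can name them $\alpha$ and $\beta$ so that $\alpha\neq\phi(p_3)$ and $\beta\neq\phi(q_3)$. Color $p_1$ with $\alpha$ and $q_1$ with $\beta$. Only the light vertices $p_2$ and $q_2$ are uncolored, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:tail}
Every tail $u$ has a rigid neighbor. If it has exactly one, say $r$, then $d(r)\geq 4$ or $u$ is an end of no weak $2$-path.
\end{lemma}

\begin{proof}
Let $P=up_1p_2p_3v$ be the $3$-path of $u$. Let $X$ be the set of flexible neighbors of $u$ other than $p_1$, let $Y$ be the set of those of type (b), and put $Q=X\cup\{u,p_1\}$. If the lemma fails, then
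\begin{enumerate}[(A)]
\item $Q=N[u]$, or
\item $Q=N[u]\setminus\{r\}$, where $d(r)\leq 3$, and $X$ contains a thin vertex.
\end{enumerate}

\emph{Choosing the splices.} Since $|X|\geq 5$ and $u$ holds at most $9$ tokens, some $x_1\in X$ has $\omega(u,x_1)\leq 1$. Then $(P,x_1)$ is a splice, and we use it alone unless (A) holds and $|Y|\geq 2$.

In that case we choose two splices $(P,x_1)$ and $(P',x_2)$ as follows. Take $y\in Y$ with $a=\omega(u,y)$ minimum, and let $P'=uytw$ be its $2$-path. Observation~\ref{obs:path} gives $\omega(w,t)\geq 3-a$. Among the five or more vertices of $X\setminus\{y\}$, let $x$ and $x'$ be two that give the smallest values $b=\omega(u,x)\leq b'=\omega(u,x')$. Note that $b\leq 1$.
\begin{itemize}
\item If $b'\geq 2$, then $9\geq a+4b'\geq a+b'+6$, so $b'\leq 3-a\leq\omega(w,t)$. Take $x_1=x$ and $x_2=x'$.
\item If $b'\leq 1$, take $x_1=x'$ and $x_2=x$. The inequality $b\leq\omega(w,t)$ could fail only if $b=1$ and $a\geq 3$. But then two vertices of $Y$ and four other vertices of $X$ would account for at least $3+3+4=10$ tokens held by $u$.
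\end{itemize}

\emph{Extending the coloring.} Take $\phi$ from Lemma~\ref{lem:splice}, and keep only the colors of the heavy vertices outside $Q$. Both ends of each cut edge lie in $Q$, so this is a partial coloring of $G$. Let $\Gamma$ be the set of all colors in case (A), and of all colors but $\phi(r)$ in case (B). Thus $|\Gamma|=|Q|$. For $q\in Q$, let $F(q)$ be the set of colors of $\Gamma$ that appear on colored vertices seen by $q$. Then:
\begin{enumerate}[(i)]
\item $F(p_1)\subseteq\{\phi(p_3)\}$. Every $q\in X$ has $|F(q)|\leq 2$, and $|F(q)|\leq 1$ if $q$ is thin.
\item $|F(u)|\leq|Y|$ in case (A), and $|F(u)|\leq|Y|+2\leq|X|+1$ in case (B). In both cases $F(u)\neq\Gamma$.
\item $\phi(p_3)\notin F(x_1)$, and $\phi(t)\notin F(x_2)$ if there is a second splice.
\end{enumerate}
Items (i) and (ii) follow from Observation~\ref{obs:flex}. For (iii), recall that $\phi(p_3)=\phi(x_1)$ and $\phi(t)=\phi(x_2)$. A colored vertex other than $r$ that is seen by $x_i$ is within distance two of $x_i$ in $G-u$. As $G-u$ is a subgraph of $G'$, its color is not $\phi(x_i)$.

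We cannot give the vertices $q\in Q$ distinct colors from the sets $\Gamma\setminus F(q)$, since all heavy vertices would then be colored. By Hall's theorem, there is a nonempty $T\subseteq Q$ such that $\Lambda=\bigcap_{q\in T}F(q)$ satisfies
\[
|\Lambda|>|Q|-|T|.
\]
By (ii) we have $T\neq\{u\}$, so $|\Lambda|\leq 2$ by (i). Also $T\neq Q$, because $F(p_1)\cap F(x_1)=\emptyset$ by (i) and (iii). Hence $|\Lambda|=2$ and $|T|=|Q|-1$. By (i), $T=Q\setminus\{p_1\}$ and no vertex of $X$ is thin. So (A) holds and $|Y|\geq|F(u)|\geq 2$, which means that we used the second splice. The two colors of $\Lambda\subseteq F(y)$ must be $\phi(t)$ and $\phi(w)$. But then $\phi(t)\in\Lambda\subseteq F(x_2)$, contrary to (iii).
\end{proof}

Our last lemma is needed only to exclude the case in which all final charges are zero. Call a $k$-vertex \emph{saturated} if it is an end of $k-1$ weak $2$-paths.

\begin{lemma}\label{lem:sat}
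If $uxyw$ is a strong $2$-path and $u$ is saturated, then $w$ is a $k$-vertex that is not saturated.
\end{lemma}

\begin{proof}
Suppose not. Put $S=\{u\}$ if $d(w)<k$, and $S=\{u,w\}$ if $w$ is saturated. Color $G-xy$, and erase the colors of $y$, of all light vertices, and of $N[s]$ for $s\in S$. This leaves a partial coloring of $G$ in which no vertex of $S$ sees a colored vertex, and $u$ does not see $w$.

For each $s\in S$, choose a weak $2$-path $szz's'$. Its end $s'$ is heavy and still colored; give its color to $s$. Next color $y$ and then $x$, each of which sees at most $k$ colored vertices at its turn. Finally, for each $s\in S$, color the $k-1$ thin neighbors of $s$, ending with $z$. Each of them sees $k+1$ vertices besides its uncolored light neighbor. For $z$, two of these have the same color, namely $s$ and $s'$. For the others, one of these is the uncolored vertex $z$. So a color is always available, and all heavy vertices get colored, a contradiction.
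\end{proof}

\subsection{The discharging rules}

Give each vertex $v$ the charge $\mu(v)=7d(v)-18$. Since $\mad(G)\leq\frac{18}{7}$,
\begin{equation}\label{eq:total}
\sum_{v\in V(G)}\mu(v)=14|E(G)|-18|V(G)|\leq 0.
\end{equation}
Charge is moved by the following rules.
\begin{itemize}
\item[\ru0] Each end of a $1$-path gives $2$ to its neighbor on the path, and each end of a $2$-path or $3$-path gives $4$ to its neighbor on the path. The tail of a $3$-path also gives $4$ to the middle vertex.
\item[\ru1] The $5^-$-end of a weak $2$-path receives $\frac12$ from the other end. A light $3$-vertex that is an end of a $1$-path receives $1$ from the other end.
\item[\ru2] A $3$-vertex receives $1$ from each $4$-neighbor and $\frac52$ from each $5^+$-neighbor, except that a $(2,2,0)$-vertex receives $4$ from a $6^+$-neighbor.
\item[\ru3] A $4$-vertex receives $\frac12$ from each $5^+$-neighbor.
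\end{itemize}
By Lemmas~\ref{lem:thin} and~\ref{lem:onepath}, only $6^+$-vertices give charge under \ru1.

\subsection{Checking that no final charge is negative}\label{sec:check}

Let $\mu^*$ be the final charge. Every $2$-vertex starts with $-4$ and receives $4$, so it ends with $0$. Now let $v$ be a $3^+$-vertex. The \emph{cost} of a neighbor $x$ is the net amount that $v$ loses along the edge $vx$, or along the $j$-path starting with $vx$ if $d(x)=2$.

Suppose first that $d(v)\leq 5$, so that $v$ is an end of no $3$-path. Define the \emph{weight} of a neighbor $x$ to be $1$ if $vx$ starts a $2$-path, and $d(x)$ otherwise. A neighbor of weight $1$ is light, so $v$ sees at most $s$ heavy vertices through a neighbor of weight $s$, that neighbor included. Hence
\begin{equation}\label{eq:weight}
\text{the weights sum to at least $8$ if $v$ is heavy, and in particular if some weight is $1$.}
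\end{equation}
The costs are at most the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc}
weight $s$ & $1$ & $2$ & $3$ & $4$ & $\geq 5$\\ \hline
$d(v)=3$ & $\frac72$ & $2$ & $0$ & $-1$ & $-\frac52$\\
$d(v)=4$ & $\frac72$ & $2$ & $1$ & $0$ & $-\frac12$\\
$d(v)=5$ & $\frac72$ & $2$ & $\frac52$ & $\frac12$ & $0$
\end{tabular}
\end{center}

\textbf{Case 1:} $d(v)=3$, so $\mu(v)=3$. If $v$ is light, then no weight is $1$ and, by \ru1, every cost is at most $1$. Let $v$ be heavy. If all weights are at most $5$, then a neighbor of weight $s$ costs at most $5-\frac32s$, and by~\eqref{eq:weight} the total cost is at most $15-12=3$. If some weight is at least $6$, then the total cost is $\frac72+\frac72-4=3$ when $v$ is a $(2,2,0)$-vertex, and at most $\frac72+2-\frac52=3$ otherwise. So $\mu^*(v)\geq 0$.

\textbf{Case 2:} $d(v)=4$, so $\mu(v)=10$. If no weight is $1$, then $\mu^*(v)\geq 10-8>0$. Otherwise, note that a neighbor of weight $s$ costs at most $\frac92-\min(s,5)$. By~\eqref{eq:weight} the four values $\min(s,5)$ sum to at least $8$, so $\mu^*(v)\geq 10-(18-8)=0$.

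\textbf{Case 3:} $d(v)=5$, so $\mu(v)=17$. By~\eqref{eq:weight} not all weights are $1$, so $\mu^*(v)\geq 17-4\cdot\frac72-\frac52>0$.

\textbf{Case 4:} $6\leq d(v)<k$. Here $v$ has no thin neighbor, so every cost is at most $4$ and $\mu^*(v)\geq 3d(v)-18\geq 0$. If $\mu^*(v)=0$, then $d(v)=6$ and each neighbor of $v$ lies on a strong $2$-path or is a $(2,2,0)$-vertex.

\textbf{Case 5:} $d(v)=k$ and $v$ is not a tail. A neighbor on a weak $2$-path costs $\frac92$, and any other neighbor costs at most $4$. By Lemma~\ref{lem:thin}, some neighbor is not thin, so
\[
\mu^*(v)\geq 7k-18-\tfrac92(k-1)-4=\tfrac52(k-7)\geq 0.
\]
If $\mu^*(v)=0$, then $v$ is saturated, and its remaining neighbor costs $4$ and is not thin. That neighbor has type (b) or (d).

\textbf{Case 6:} $v$ is a tail. By Lemma~\ref{lem:unique}, $v$ is an end of just one $3$-path, which costs $8$. This leaves $7k-26$ for the other $k-1$ neighbors, each of which costs at most $\frac92$. A rigid neighbor costs at most $\frac52$, and at most $\frac12$ if it is a $4^+$-vertex. Lemma~\ref{lem:tail} leaves three possibilities.
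\begin{itemize}
\item There are at least two rigid neighbors. Then $\mu^*(v)\geq 7k-26-2\cdot\frac52-\frac92(k-3)=\frac52(k-7)\geq 0$.
\item There is a rigid $4^+$-neighbor. Then $\mu^*(v)\geq 7k-26-\frac12-\frac92(k-2)=\frac52(k-7)\geq 0$.
\item There is a rigid neighbor and no weak $2$-path at $v$. Then $\mu^*(v)\geq 7k-26-\frac52-4(k-2)=3k-\frac{41}{2}>0$.
\end{itemize}

\subsection{Ruling out $G$}

The rules preserve the total charge, so~\eqref{eq:total} and Section~\ref{sec:check} force $\mu^*(v)=0$ for every vertex $v$. We eliminate the possible degrees in turn.
\begin{itemize}
\item \emph{There is no $3$-path.} Its head is not a tail, by Lemma~\ref{lem:unique}. By Case~5, its thin neighbors would then all lie on weak $2$-paths, which is false.

\item \emph{There is no $k$-vertex.} There are no tails, so by Case~5 every $k$-vertex $u$ is saturated and its remaining neighbor $x$ has type (b) or (d). By Lemma~\ref{lem:thin}, $x$ has a heavy neighbor other than $u$, so $x$ has type (b). Lemma~\ref{lem:sat} now gives a $k$-vertex that is not saturated, a contradiction.

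\item \emph{Every vertex has degree $2$, $3$ or $6$.} Without $k$-vertices there are no weak $2$-paths, so this follows from Cases~2, 3 and~4.

\item \emph{There is no $6$-vertex.} Without weak $2$-paths there are no $(2,2,0)$-vertices. By Case~4, every edge at a $6$-vertex starts a $2$-path to another $6$-vertex. If a $6$-vertex exists, then by connectivity $G$ is the union of these $2$-paths. Give all $6$-vertices the same color. Each $2$-vertex sees at most six $2$-vertices, so the other $k\geq 7$ colors suffice to finish greedily, a contradiction.
\end{itemize}
Thus $\Delta(G)\leq 3$. Since $\mad(G)<3$, there is a $2$-vertex $x$. It sees at most $6$ vertices, so it is light. A neighbor of $x$ sees at most $2+3+3=8$ vertices, one of which is $x$, so it is light too. This contradicts Lemma~\ref{lem:light} and proves Theorem~\ref{thm:main}.\qed

\end{document}
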